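# Capping thimbles: a short proof that the wall-crossing structure of a closed holomorphic 1-form is analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Soibelman proved that the wall-crossing structure of a closed holomorphic 1-form is analytic. We give a short direct proof. The Artin–Rees lemma closes a long piece of a thimble into a compact cycle. Two bases of compact cycles differ by a rational matrix, and the Stokes automorphisms are Wiener–Hopf factors of that matrix. The proof needs no deformation of the form and no assumed isolating block at infinity. It also gives convergence in irrational sectors, which was left open.

## 1. Introduction

Let $\alpha$ be a closed holomorphic 1-form on a complex manifold $X$. Kontsevich and Soibelman [KS] attach to it a wall-crossing structure $\sigma_{\rm Betti}$, which records how thimbles jump as the direction of the gradient flow rotates. A thimble can wind around $X$ forever, so the jumps $A_V$, indexed by sectors $V\subset\mathbb C$, are formal power series. The main theorem of [KS], Theorem 3.11.1, says that $\sigma_{\rm Betti}$ is analytic.

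**Previous results.** The only proof I know in this generality is the original one. It has four parts.

1. A chain-level limit and a diagonal argument give a local-to-global isomorphism [KS, §§3.6–3.9].
2. The form is deformed, through non-holomorphic forms, to one with rational periods [KS, §§3.11, 5.1].
3. Constructible sheaves on a 2-torus show that the rational sectors then have rational $A_V$ [KS, §4.2].
4. Analyticity is carried back by the theorem of [KS22] that it is an open and closed condition.

For non-compact $X$, that result is conditional on the Assumption of [KS, §3.8]. The authors ask whether $A_V$ converges when the sector or the periods are irrational [KS, Remark 3.11.2]; compare [KS22, Conjecture 3.4.4]. They also ask whether the local-to-global isomorphisms converge [KS, Question 3.12.2], noting that volume estimates give this in dimensions one and two. Shamoto [Sh] has since treated a class of curves in a different formalism.

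**What is new.** We replace part 1 by the Artin–Rees lemma and Krull's intersection theorem, and parts 2–4 by one norm estimate. We allow poles and non-isolated zeros, remove the Assumption, and answer both questions positively. From [KS] and [KS22] we use only definitions. The rationality statement in part 3 is bypassed, not reproved.

The pairing with thimbles is that of [KS]. Localized group rings and rational functions in Novikov theory go back to Farber [Fa] and Pajitnov [P96]; conical completions appear in [P19]. Lemma 5 is the classical factorization of elements near 1 in a Banach algebra [CG].

A reader interested in compact $X$ can take all boundaries and traps below to be empty, and skip §6.

## 2. Setting and statement

**Geometry.** Let $\bar X$ be a compact connected complex manifold, $D=\bigcup D_i$ a possibly empty simple normal crossing divisor, and $X=\bar X\setminus D$. Let $\alpha$ be a closed holomorphic 1-form on $X$. Near each point of $D$, in coordinates with $D_i=\{z_i=0\}$, we assume
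$$\alpha=dq+\sum_i c_i\,dz_i/z_i+(\text{holomorphic}).$$
Here certain components are designated *irregular*. The function $q$ is a unit times $\prod z_j^{-k_j}$, with $k_j\ge1$, the product running over the irregular components through the point. If there are none, $q=0$.

A component that is not irregular is *logarithmic* if $c_i\ne0$ and *horizontal* otherwise. At points of $D$ lying only on horizontal components, we assume that $\alpha$ has nonzero restriction to the stratum of $D$.

These are the standing hypotheses of [KS] (Proposition 3.1.1, A1 and A2). The zero set $\Sigma\subset X$ of $\alpha$ is then compact. Let $M$ be the real oriented blow-up of $\bar X$ along $D$, a compact manifold with corners whose interior is $X$.

**The cover.** Put $\Gamma=H_1(X,\Sigma;\mathbb Z)/\text{torsion}$ and $Z(\gamma)=\int_\gamma\alpha$. Fix a norm on $\Gamma_{\mathbb R}$. Choose a smooth map $\bar u:M\to\Gamma_{\mathbb R}/\Gamma$ that is zero near $\Sigma$ and induces the identity of $\Gamma$. Pulling back the universal cover of the torus gives a $\Gamma$-cover $\tilde M$ and an equivariant map $u:\tilde M\to\Gamma_{\mathbb R}$. Tildes denote preimages in $\tilde M$. Write $\Sigma_\gamma$ for the copy of $\Sigma$ on which $u=\gamma$.

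The form $\alpha-Z(d\bar u)$ has no relative periods, so it equals $d\Psi$ for a function $\Psi$ on $X$ vanishing on $\Sigma$. Then
$$F=\Psi+Z\circ u$$
is a primitive of $\alpha$ on $\tilde X$, and $F=Z(\gamma)$ on $\Sigma_\gamma$.

An angle $\theta$ is *generic* if $Z(\Gamma)\cap e^{i\theta}\mathbb R=\{0\}$. Let $m$ be the number of logarithmic components. An *arc* is a closed interval $I$ of angles, possibly a single point, with generic endpoints and length $|I|\le 1/(20m+20)$.

**Homology.** We write $H(\cdot)$ for total rational homology. Let $E_I\subset\partial M$ consist of

- the points over irregular components where $\operatorname{Re}(e^{-i\theta}q/|q|)\ge0$ for all $\theta\in I$;
- all points over those logarithmic $D_i$ with $\operatorname{Re}(e^{-i\theta}c_i)<0$ for all $\theta\in I$.

The pair $(M,E_I)$ is compact and semianalytic, hence triangulable [Ł]. So the *global Betti homology*
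$$H_I=H(\tilde M,\tilde E_I)$$
is a finitely generated $\mathbb Q[\Gamma]$-module. For $I'\subset I$ there is a natural map $H_I\to H_{I'}$. We write $H_\theta$ for $H_{\{\theta\}}$.

The *local Betti homology* is
$$L_\theta=H\big(U,\ U\setminus F^{-1}(-e^{i\theta}\mathbb R_{\ge0})\big),$$
where $U$ is a Milnor tube around $\Sigma_0$. We use the standard facts about vanishing cycles that underlie this definition (see [Di, §4.2]). The group is finite-dimensional and does not depend on the tube, so it is also the inverse limit over all neighbourhoods $U$. For $|\theta'-\theta|<\pi/2$, the group $H(U,U\cap\{\operatorname{Re}e^{-i\theta}F>0\})$ maps isomorphically to both $L_\theta$ and $L_{\theta'}$. We identify the two in this way.

**Series.** A *cone* is a rational polyhedral convex cone $C\subset\Gamma_{\mathbb R}$ such that some $\ell=\operatorname{Re}(e^{-i\theta}Z)$ is positive on $C\setminus0$. We use the following notation.

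- $C_b$ is the open $b$-neighbourhood of $C$.
- $R_C=\mathbb Q[C\cap\Gamma]$, a Noetherian ring, and $\mathfrak m_C$ is the ideal spanned by its nonconstant monomials.
- $\Lambda_C$ is the ring of series $\sum a_\gamma t^\gamma$ supported in some $C_b$.
- $G_C$ is the group of matrix series $1+\sum_{\gamma\in C\setminus0}a_\gamma t^\gamma$.

A series *converges* if $\|a\|_c=\sum|a_\gamma|e^{-c\ell(\gamma)}$ is finite for large $c$. It then converges absolutely on a tube domain in $\operatorname{Hom}(\Gamma,\mathbb C^*)$. These norms are submultiplicative. If $g\in G_C$ converges, then $\|g-1\|_c\to0$ as $c\to\infty$, so $g^{-1}$ converges too.

In §3 we define the thimble pairing $p_\theta$. The structure $\sigma_{\rm Betti}$ consists of its jumps $A_l$ across rays $l$. For a *strict* sector $V$, meaning one of angle less than $\pi$, the element $A_V$ is the clockwise product of the $A_l$ with $l\subset V$.

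**Theorem.**

**(a)** *For every arc $I$ and generic $\theta\in I$, there is a cone $C$ for which $p_\theta:H_I\otimes_{\mathbb Q[\Gamma]}\Lambda_C\to L_\theta\otimes\Lambda_C$ is an isomorphism. The jumps $A_l$ exist and satisfy the support property $|\gamma|\le\mathrm{const}\cdot|Z(\gamma)|$.*

**(b)** *$A_V$ converges for every strict sector $V$. In particular, $\sigma_{\rm Betti}$ is analytic.*

**(c)** *The isomorphisms $p_\theta$, their one-sided limits at nongeneric angles, and their inverses are given by convergent matrices.*

Analyticity [KS22, Definition 3.4.1] asks for one convergent representative on one cyclic cover. If the plane is cut into finitely many half-open strict sectors $V_i$, the $A_{V_i}$ form a representative. So the first sentence of (b) implies the second.

## 3. The flow and the thimble pairing

Fix a Hermitian metric on $T\bar X(-\log D)$. It is complete on $X$, the form $d\bar u$ is bounded, and $|\alpha|$ is bounded below outside each neighbourhood of $\Sigma$. (For $D\neq\emptyset$, see §6.) Put $\nu=|\alpha|^2/\sqrt{1+|\alpha|^2}$.

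Let $\eta$ be a bounded smooth vector field on $X$ that vanishes on $\Sigma$ and has $\alpha(\eta)=\nu$. Let $\varphi^\theta$ be the flow of $e^{i\theta}\eta$. Up to a change of time, this is the gradient flow of $\operatorname{Re}(e^{-i\theta}\alpha)$ for a Hermitian metric with $\eta\perp\ker\alpha$. We lift it to $\tilde X$ and write $\Delta$ for increments along an orbit segment.

**(F1)** *Along orbits, $F$ moves in the direction $e^{i\theta}$, and $|\Delta u|\le K|\Delta F|$ for a constant $K$. A forward orbit on which $F$ is bounded tends to some $\Sigma_\gamma$.*

Indeed, $dF(e^{i\theta}\eta)=e^{i\theta}\nu$, while $d\bar u$ is bounded and vanishes near $\Sigma$. If $F$ is bounded, the orbit spends finite total time outside each neighbourhood of $\Sigma$. Its speed is bounded, so it eventually stays in each such neighbourhood.

A *trap* for an arc $I$ is an open neighbourhood $B\subset M$ of $E_I$ such that $B\cap X$ is forward invariant under every $\varphi^\theta$, $\theta\in I$. A *backward trap* is a backward invariant open neighbourhood of $E_{I+\pi}$, in the same sense.

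**Lemma 1.** *For each arc $I$, the field $\eta$ can be chosen so that the following hold.*

**(F2)** *There are arbitrarily small traps and backward traps.*

**(F3)** *There is a cone $C$ with the following property. Given a compact $Y\subset X$ and a trap $B$, there is $b$ such that*
$$\Delta u\in C_b,\qquad \operatorname{Re}\big(e^{-i\theta}Z(\Delta u)\big)\ge\tfrac12|\Delta F|-b$$
*on every segment of $\varphi^\theta$, $\theta\in I$, that starts in $Y$ and avoids $B$. The same holds for segments that end in $Y$ and avoid a given backward trap.*

*The set $Z(C\setminus0)$ makes angles less than $\pi/4$ with every direction in $I$. If $I$ is a point, $\pi/4$ can be replaced by any positive number.*

*Proof.* Suppose that, on the segments in question,
$$|\Delta\Psi|\le4m|I|\,|\Delta F|+O(1).\tag{1}$$
Choose $\varepsilon$ with $4m|I|<\varepsilon<1/4$. When $s=|\Delta F|$ is large, $y=\Delta u$ satisfies
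$$|y|\le Ks,\qquad |Z(y)-se^{i\theta}|\le\varepsilon s.$$
As $s\ge0$ and $\theta\in I$ vary, these conditions define a closed conical set. Its nonzero elements obey the angular bounds, with $\varepsilon$ taken small if $I$ is a point. So it lies in a rational polyhedral cone obeying them. When $s$ is bounded, so is $\Delta u$. This gives (F3).

If $D=\emptyset$, take $\eta=\alpha^\sharp/\sqrt{1+|\alpha|^2}$, where $\alpha^\sharp$ is the metric dual of $\alpha$. The empty set is a trap and $\Psi$ is bounded, so (F2) and (1) hold. For $D\ne\emptyset$ they are proved in §6. ∎

Fix a generic $\theta\in I$, and put $f=\operatorname{Re}(e^{-i\theta}F)$ and $\ell=\operatorname{Re}(e^{-i\theta}Z)$. The *saturation* of a set is the union of its forward orbits. We use two simple observations.

**Pushing.** Let $O'\subset O$ be open and forward invariant, and suppose every orbit in $O$ enters $O'$. Then the flow carries each compact subset of $O$ into $O'$. In particular, $H(O,O')=0$.

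**Leaving $\Sigma_0$.** An orbit starting near $\Sigma_0$ must gain a definite amount of $f$ before it leaves a given neighbourhood $U$. Hence the saturation $O$ of a small enough open neighbourhood of $\Sigma_0$ satisfies
$$O\cap\{f\le0\}\subset U.\tag{2}$$

Fix a trap $\Omega$ whose closure misses $\Sigma$. Let $S_\gamma$ be the set of points whose forward orbit tends to $\Sigma_\gamma$. Put
$$T_\gamma=\{x\in\tilde X\setminus\tilde\Omega:\ Z(\gamma)-F(x)=se^{i\theta}\text{ and }|\gamma-u(x)|\le Ks\text{ for some }s\ge0\}.$$

**Lemma 2.** *The sets $S_\gamma$ are closed and pairwise disjoint, and $S_\gamma\subset T_\gamma$. Those with $\ell(\gamma)\le N$ form a locally finite family. The natural maps*
$$L_\theta\to H(\tilde X,\tilde X\setminus T_\gamma)\to H(\tilde X,\tilde X\setminus S_\gamma)$$
*are isomorphisms.*

*Proof.* By (F1), $T_\gamma$ is closed, backward invariant, and contains $S_\gamma$. A forward orbit that stays in $T_\gamma$ tends to some $\Sigma_{\gamma'}$, with $Z(\gamma-\gamma')=se^{i\theta}$ and $|\gamma-\gamma'|\le Ks$. Genericity forces $s=0$, so $\gamma'=\gamma$.

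Thus $S_\gamma$ is the set of points whose forward orbit stays in $T_\gamma$. It is therefore closed, and the second map is an isomorphism by pushing. Local finiteness follows from the bound $|\gamma-u(x)|\le K(N-f(x))$ for $x\in S_\gamma$.

For the first map, translate to $\gamma=0$. Take $U$ small and $O$ as in (2), and write $T^c=\tilde X\setminus T_0$. Near $\Sigma_0$, the set $T_0$ equals $F^{-1}(-e^{i\theta}\mathbb R_{\ge0})$. Every orbit enters $O\cup T^c$. So excision and pushing give
$$H(O\cap U,\ O\cap U\cap T^c)\cong H(O\cup T^c,T^c)\cong H(\tilde X,T^c).$$
The neighbourhoods $O\cap U$ are arbitrarily small, which proves the claim. ∎

Removing the boundary points from an open subset of $\tilde M$ does not change its homology. Taking closures in $\tilde M$, we can therefore define
$$p_{\theta,\gamma}:H_I\to H(\tilde M,\tilde M\setminus\bar S_\gamma)=H(\tilde X,\tilde X\setminus S_\gamma)=L_\theta,\qquad p_\theta=\sum_\gamma p_{\theta,\gamma}\,t^\gamma .$$
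The map $p_\theta$ is $\mathbb Q[\Gamma]$-linear.

This is the pairing of [KS, §§3.7, 3.9]. There a local cycle is pushed backwards along the flow, towards $S_0$, and intersected with a global cycle. The result is $p_\theta$ followed by the local intersection pairing. Under Poincaré duality, $p_\theta$ is the inverse of their map $iso$ in the direction $\theta$.

The map $p_\theta$ factors through the homology of $(\tilde X,\tilde X\setminus T_\gamma)$. So two flows with a common small trap give the same $p_\theta$. This covers all Hermitian metrics when $X$ is compact, and all the fields constructed in §6. One such field can serve finitely many arcs at once, so $p_\theta$ is compatible with the maps $H_I\to H_{I'}$.

## 4. Capping thimbles

We need two textbook facts [AM, 10.10 and 10.17]. Let $\mathcal P$ be a finitely generated module over a Noetherian ring, and let $\mathfrak m$ be an ideal.

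- **Artin–Rees.** For each submodule $\mathcal Q$ there is $k_0$ such that $\mathcal Q\cap\mathfrak m^{k+k_0}\mathcal P\subset\mathfrak m^k\mathcal Q$ for all $k\geq 0$.
- **Krull.** Each element of $\bigcap_k\mathfrak m^k\mathcal P$ is killed by an element of $1+\mathfrak m$.

Enlarge the cone $C$ of (F3) slightly, to a cone $C'$ that contains $C\setminus0$ in its interior and obeys the same angular bounds. Fix a homogeneous basis of $L_\theta$, of size $r$.

**Proposition 3.** *We have $p_\theta(H_I)\subset L_\theta\otimes\Lambda_{C'}$. There are $e=(e_1,\dots,e_r)$ in $H_I$ and $\delta\in1+\mathfrak m_{C'}$ such that the matrix $p_\theta(e)$ lies in $G_{C'}$ and $e$ is a basis of $H_I[1/\delta]$.*

*Proof.* Triangulate $M$. Choose a closed regular neighbourhood $E'\subset\Omega$ of $E_I$ and a trap $B\subset E'$. Then $H_I=H(\tilde M,\tilde E')$. Pushing off $\partial M$, we can represent any class by a cycle in $\tilde X$ with boundary in $\tilde B$. By (F3), such a cycle meets $S_\gamma$ only for $\gamma$ in some $C_a$. This proves the first assertion.

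**Step 0: two preliminaries.** Let $Y\subset X$ be compact, and let $O$ be the saturation of a subset of $\tilde Y\cap u^{-1}(C_a)$. On that subset, $f-\ell(u)$ is bounded and $\ell(u)$ is bounded below. So (F3) gives $b$ with
$$O\setminus\tilde B\subset\{u\in C_b,\ \ell(u)>f/2-b\}.\tag{3}$$

Next, let $M'\subset M$ be a subcomplex. Define $P_n$ as the union of $\tilde E'$ with the closed simplices of $\tilde M'$ that meet $\{u\in C_b,\ \ell(u)>n\}$. Put $P=P_{-\infty}$. Let $\mathcal P_n\subset\mathcal P$ be their simplicial chain complexes modulo $\tilde E'$.

The set $C_a\cap\Gamma$ is a finite union of translates of $C\cap\Gamma$, for any $a$, and there are finitely many $\Gamma$-orbits of simplices. Hence $\mathcal P$ is generated over $R_C$ by finitely many simplices. The monoid $C\cap\Gamma$ has finitely many generators, each with $\ell>0$. It follows that
$$\text{the filtrations }(\mathcal P_n)_n\text{ and }(\mathfrak m_C^k\mathcal P)_k\text{ are cofinal in each other.}\tag{4}$$

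Finally, write $S^N=\bigcup_{\ell(\gamma)\le N}S_\gamma$. This set is closed by Lemma 2. By (F1), every orbit outside it enters $\{f>N\}$.

**Step 1: truncate a thimble.** Let $v\in L_\theta$ and $N>0$. Let $O$ be the saturation of a fixed small open neighbourhood of $\Sigma_0$. Represent $v$ by a chain in $O$ with boundary off $S_0$, so close to $\Sigma_0$ that it misses $S^N\setminus S_0$. Flowing for a long time gives a chain $\tau$ in $O$ with $\partial\tau\subset\{f>N\}$. It satisfies
$$p_{\theta,0}(\tau)=v,\qquad p_{\theta,\gamma}(\tau)=0\quad\text{for }\gamma\ne0,\ \ell(\gamma)\le N.$$

**Step 2: cap it.** The image of $O$ in $M$ avoids a small backward trap. After subdivision, it lies in a subcomplex $M'$ disjoint from $E_{I+\pi}$. Form $P_n$ with this $M'$ and with $b$ from (3).

Apply (F3) to segments that end near $\Sigma$, using a backward trap whose closure misses $M'$. This shows that $\gamma-u(x)$ stays within a bounded distance of $C$ for $x\in\tilde M'\cap\bar S_\gamma$. So there is $b_1$ such that
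$$P\cap\bar S_\gamma\ne\emptyset\ \Rightarrow\ \gamma\in C_{b_1},\qquad\quad P_n\cap\bar S_\gamma\ne\emptyset\ \Rightarrow\ \ell(\gamma)>n-b_1.\tag{5}$$

By (3), $\tau$ is a cycle of $(P,P_{N/2-b})$. Replace it by a homologous simplicial chain $\tau'$, so that $\partial\tau'\in\mathcal P_{N/2-b}$. Artin–Rees, applied to $\partial\mathcal P\subset\mathcal P$, gives
$$\partial\mathcal P\cap\mathfrak m_C^{k+k_0}\mathcal P\subset\partial(\mathfrak m_C^k\mathcal P).$$
Given $n$, we can therefore use (4) to choose $N$ so large that $\partial\tau'=\partial\kappa$ for some $\kappa\in\mathcal P_n$.

The cycle $e_v=\tau'-\kappa$ defines a class in $H_I$, and it agrees with $\tau$ in $H(P,P_n)$. By (5),
$$p_\theta(e_v)=v+\big(\text{terms with }\gamma\in C_{b_1},\ \ell(\gamma)>n-b_1\big).\tag{6}$$
For large $n$, these $\gamma$ all lie in $C'\setminus0$. Letting $v$ run through the basis gives $e$ with $h:=p_\theta(e)\in G_{C'}$. Since $h$ is invertible, the $e_j$ are linearly independent.

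**Step 3: the capped thimbles generate.** We now use Step 0 with $C'$ in place of $C$ and with $M'=M$. Let $z\in H_I$. Let $w_N$ be the finite part of the vector $h^{-1}p_\theta(z)$ where $\ell\le N$, and put $z_N=z-e\,w_N$. Then $p_{\theta,\gamma}(z_N)=0$ whenever $\ell(\gamma)\le N$.

Represent $z$ and the $e_j$ by fixed cycles in $\tilde X$ with boundary in $\tilde B$. There are a compact neighbourhood $Y\subset X$ of $\Sigma$ and a number $a$, both independent of $N$, such that

- $z_N$ lies in $W=\operatorname{int}\tilde Y\cap u^{-1}(C'_a)$;
- $z_N$ meets $S_\gamma$ only for $\gamma\in C'_a$.

Let $O$ be the union of $\tilde B\cap\tilde X$ with the saturation of $W$. Let $\hat O$ be the set of points whose orbit enters $O$, with those $S_\gamma$ removed that have $\ell(\gamma)\le N$ and $\gamma\notin C'_a$. This open set contains $z_N$ and every $S_\gamma$ with $\gamma\in C'_a$. By excision and Lemma 2,
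$$H(\hat O,\hat O\setminus S^N)=\bigoplus_{\gamma\in C'_a,\ \ell(\gamma)\le N}L_\theta .$$
The class of $z_N$ in this group is zero. So $z_N$ is homologous, modulo $\tilde B$, to a cycle in $\hat O\setminus S^N$. The flow pushes that cycle into $O\cap\{f>N\}$, which lies in $P_{N/2-b}$ by (3).

Thus the class of $z$ in $H_I/\langle e\rangle$ has a representative in every $\mathcal P_n$. Let $\bar{\mathcal P}$ be the image of $\mathcal P$ in the simplicial chains of $(\tilde M,\tilde E')$, taken modulo boundaries and the $\mathbb Q[\Gamma]$-span of the $e_j$. By (4), the class of $z$ lies in $\bigcap_k\mathfrak m_{C'}^k\bar{\mathcal P}$. By Krull, it is killed by an element of $1+\mathfrak m_{C'}$. Since $H_I$ is finitely generated, a single such element $\delta$ kills $H_I/\langle e\rangle$. ∎

Both $\delta$ and $h$ are invertible over $\Lambda_{C'}$, so this proves the isomorphism in (a). Since $H_I[1/\delta]$ is free, $H_I\otimes\Lambda_{C'}$ is also the homology of $(M,E_I)$ with coefficients in the universal local system over $\Lambda_{C'}$, which is the group used in [KS].

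## 5. The Stokes automorphisms converge

For generic $\theta,\theta'$ in an arc $I$, put $A_{\theta'\theta}=p_{\theta'}p_\theta^{-1}$.

**Lemma 4.** *The constant term of $A_{\theta'\theta}$ is $1$. Every $\gamma$ in its support satisfies $Z(\gamma)=se^{i\theta}+s'e^{i\theta'}$ and $|\gamma|\le K(s+s')$ for some $s,s'\ge0$.*

*Proof.* Fix $\gamma$ and $v\in L_\theta$, and let $A_\gamma$ be the coefficient of $t^\gamma$. Take $O,\tau,e_v$ from Steps 1 and 2, with $n$ large. By (6), $A_\gamma v=p_{\theta',\gamma}(e_v)$. The implications (5) also hold for the sets $S_\gamma$ of the flow $\varphi^{\theta'}$. Hence
$$A_\gamma v=p_{\theta',\gamma}(\tau).$$

This vanishes unless $O$ meets the set $T_\gamma$ of $\varphi^{\theta'}$. If they meet, (F1) gives
$$Z(\gamma)=F(x)+se^{i\theta}+s'e^{i\theta'},\qquad|\gamma|\le K(s+s'),$$
for some $x$ in the initial neighbourhood of $\Sigma_0$. Shrinking that neighbourhood proves the support claim.

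For $\gamma=0$, let $U$ be a Milnor tube. By (2) and excision, $\tau$ defines a class in $H(U,U\cap\{f>0\})$. Its images in $L_\theta$ and $L_{\theta'}$ are $v$ and $A_0v$. So $A_0=1$. ∎

In particular, $|\gamma|\le2K|Z(\gamma)|$ on the support. Finitely many arcs cover the circle, so $K$ can be taken uniform. Only finitely many such $\gamma$ have $|Z(\gamma)|$ below a given bound.

Together with $A_{\theta''\theta}=A_{\theta''\theta'}A_{\theta'\theta}$, this shows that $A_{\theta'\theta}$ stabilizes coefficientwise as $\theta<\theta'$ close in on a ray $l$ from both sides. The limit is the jump $A_l$, and $A_{\theta'\theta}$ is the clockwise product of the $A_l$ between $\theta'$ and $\theta$. These maps preserve homological degree. Their $\gamma$-terms connect two components of $\Sigma$ only if $\gamma$ is the class of a path between them. So they define the structure $\sigma_{\rm Betti}$ of [KS, §3.10], and (a) is proved.

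**Lemma 5.** *Suppose $C\setminus0=C^+\sqcup C^-$, with both parts closed under addition. Each $g\in G_C$ factors uniquely as $g_+g_-$, with $g_\pm-1$ supported in $C^\pm$. If $\|g-1\|_c\le1/k$ with $k>2$, then $\|g_\pm-1\|_c\le1/(k-2)$.*

*Proof.* Write $g=1+a$ and $g_+^{-1}=1+y$. Let $\pi_\pm$ keep the terms in $C^\pm$; these projections do not increase the norm. The equation $g_+^{-1}g=g_-$ says
$$y=-\pi_+(a+ya),\qquad g_--1=\pi_-(a+ya).$$
Iteration gives a unique formal solution $y$, and its norm is at most $\sum_{j\ge1}k^{-j}=1/(k-1)$. Hence $\|g_--1\|_c\le1/(k-1)$. The geometric series for $(1+y)^{-1}$ gives $\|g_+-1\|_c\le1/(k-2)$. ∎

**Proof of (b).** Let $I=[\theta,\theta']$ be an arc of positive length. Let $V_0$ be a closed sector whose directions lie in the interior of $I$.

Apply Proposition 3 to the one-point arcs $\theta$ and $\theta'$, with narrow cones. We get tuples $e$ in $H_\theta$ and $e'$ in $H_{\theta'}$. Put $h=p_\theta(e)$ and $h'=p_{\theta'}(e')$. We may assume that the exponents of $h-1$ have $Z(\gamma)$ to the right of $V_0$, and those of $h'-1$ to the left.

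Apply Proposition 3 also to $(I,\theta)$, getting a tuple $e^I$. Choose one cone $C$ that contains the cones involved and the supports of the $A_l$ for directions in $I$. Invert the elements of $1+\mathfrak m_C$ in $\mathbb Q[\Gamma]$.

The matrix of $H_I\to H_\theta$ in the bases $e^I$ and $e$ is $h^{-1}p_\theta(e^I)\in G_C$. Its determinant is thus a quotient of elements of $1+\mathfrak m_C$, so the map has become an isomorphism. The same holds for $\theta'$. Therefore $e$ and $e'$ are two bases of one free module:
$$e=e'g.$$
The entries of $g$ are Laurent polynomials divided by elements of $1+\mathfrak m_C$. So $g$ converges. Applying $p_{\theta'}$ gives
$$g=h'^{-1}A_{\theta'\theta}\,h\in G_C .$$
Choose $c$ with $\|g-1\|_c\le1/6$.

For any sector $V\subset V_0$, write $A_{\theta'\theta}=A_{\rm left}A_VA_{\rm right}$. Then
$$g=(h'^{-1}A_{\rm left})\cdot A_V\cdot(A_{\rm right}\,h).\tag{7}$$
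Apart from their constant terms, the three factors are supported to the left of $V$, in $V$, and to the right of $V$. Two applications of Lemma 5 show that all three converge, and that
$$\|A_V-1\|_c\le1/2 .$$
Finitely many sectors $V_0$ cover all directions. So for every strict sector $V$, the series $A_V$ is a finite product of convergent series supported in a common cone. ∎

**Proof of (c).** In (7), both $A_{\rm right}h$ and $A_{\rm right}$ converge. Hence so do $h$ and $h^{-1}$. Now $h$ is the matrix of $p_\theta$ in the basis $e$, and every generic $\theta$ is the lower endpoint of some arc. The one-sided limits at a nongeneric angle in that arc have the form $A_Vp_\theta$, so they and their inverses converge by (b). ∎

## 6. The flow near the divisor

It remains to prove (F2) and (1) when $D\ne\emptyset$.

In a chart, the fields $z_i\partial_i$, together with the remaining coordinate fields, form a frame of $T\bar X(-\log D)$. So the metric is complete, and forms that are smooth on $M$ are bounded. Near an irregular component, $|\alpha|$ is comparable to $|q|$ and tends to infinity. At other points of $D$, $\alpha$ is a nonzero logarithmic covector, either because of a residue or by hypothesis. This proves the facts stated at the start of §3.

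For a logarithmic component $D_i$, let $r_i$ be a Hermitian norm of the canonical section of $\mathcal O(D_i)$. Put $\lambda_i=2\partial\log r_i$. Then $d\log r_i=\operatorname{Re}\lambda_i$, and locally $\lambda_i-dz_i/z_i$ is smooth on $\bar X$. Put
$$\Psi'=\Psi-\sum_{D_i\text{ logarithmic}}c_i\log r_i .$$
The form $d\Psi'-\alpha$ is bounded. Locally, $\Psi'-q-\sum_{D_j\text{ irregular}}c_j\log|z_j|$ has a differential that is smooth on $M$, so it is bounded. Hence $\Psi'$ is bounded away from the irregular components, and $\Psi'/q\to1$ as we approach them.

**The field.** Given a small $\epsilon>0$, we construct $\eta$ so that, near each logarithmic $D_i$,
$$\rho_i:=c_i\lambda_i(\eta)/\nu\ \text{ lies in the convex set }\{se^{i\beta}:0\le s\le2,\ |\beta|\le\epsilon\}.\tag{8}$$
All requirements on $\eta$ are convex. By a partition of unity, it suffices to work near a point $x\in\bar X$. Let $J$ index the logarithmic components through $x$.

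- If $x$ lies on an irregular $D_j$, take $\zeta=z_j\partial_j+\sum_{i\in J}b_iz_i\partial_i$. Choose smooth $b_i$ vanishing at $x$ so that $\lambda_i(\zeta)=0$ for $i\in J$. This is possible because $\lambda_i(z_k\partial_k)=\delta_{ik}$ at $x$. We have $\alpha(\zeta)/q\to-k_j$ at $x$. So $\eta=\nu\zeta/\alpha(\zeta)$ is bounded, and $\rho_i=0$.
- Otherwise, if $J\ne\emptyset$, take $\zeta=\sum_{i\in J}z_i\partial_i/c_i$ and $\eta=\nu\zeta/\alpha(\zeta)$. At $x$ we have $\alpha(\zeta)=|J|$ and $\rho_i=1/|J|$, so (8) holds nearby.
- At all other points, take $\eta=\alpha^\sharp/\sqrt{1+|\alpha|^2}$.

**Logarithmic components.** Along $\varphi^\theta$, the derivative of $\log r_i$ is $\nu\operatorname{Re}(e^{i\theta}\rho_i/c_i)$. Call $D_i$ *attracting* if $\operatorname{Re}(e^{i\theta}/c_i)<0$ throughout $I$, *repelling* if it is positive throughout $I$, and *neutral* otherwise. A one-point arc has no neutral components, because $2\pi\sqrt{-1}\,c_i\in Z(\Gamma)$.

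Choose $\epsilon$ small enough that the following hold near $D_i$.

- If $D_i$ is attracting, $r_i$ is nonincreasing.
- If $D_i$ is repelling, $r_i$ is nondecreasing.
- If $D_i$ is neutral, $c_i\log r_i$ has speed at most $2(|I|+\epsilon)\nu\le4|I|\nu$.

One $\epsilon$ can serve finitely many arcs.

**Irregular components.** Rotate so that $I$ is centred at $0$. Where $|\Psi'|$ is large, so is $\nu$. There the velocity $e^{i\theta}\nu+O(1)$ of $\Psi'$ has argument in $(-\pi/8,\pi/8)$.

**Proof of (F2).** For small $\mu>0$, consider the subset of $X$
$$B_\mu=\bigcup_{D_i\text{ attracting}}\{r_i<\mu\}\ \cup\ \Big\{\,|\arg(\Psi'-1/\mu)|<\tfrac{\pi-|I|}2+\mu\Big\}.$$
On the second part, $|\Psi'|$ is large. So the preceding estimates show that $B_\mu$ is forward invariant. Since $\Psi'/q\to1$, these sets are the intersections with $X$ of arbitrarily small open neighbourhoods of $E_I$. They do not depend on $\eta$. Replacing $I$ by $I+\pi$ gives the backward traps.

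**Proof of (1).** Consider a segment that starts in a compact $Y\subset X$ and avoids $B_\mu$.

For attracting $D_i$ we have $r_i\ge\mu$. For repelling $D_i$, monotonicity bounds $r_i$ below in terms of $Y$. Each neutral component contributes at most $4|I||\Delta F|+O(1)$ to $|\Delta\Psi|$.

Finally, $\Psi'$ starts in a fixed large disc. Outside that disc it moves in directions with $|\arg|<\pi/8$. It never enters the sector that defines $B_\mu$, whose half-angle exceeds $\pi/4$. So $\Psi'$ stays uniformly bounded.

Adding these contributions gives (1). Segments ending in $Y$ are handled by reversing the flow. This completes the proof of Lemma 1 and of the Theorem. ∎

**Remark.** This section replaces the Assumption of [KS, §3.8], which postulates a compact block for each direction. The flow there is continued along infinite collars attached to the block's entrance and exit faces. Our proof also applies if $\sigma_{\rm Betti}$ is defined from such blocks. Extend $\bar u$ constantly, and $F$ with velocity $e^{i\theta}$, along the collars. Then $\Psi$ is bounded away from their ends, so (F1)–(F3) hold for one-point arcs as in the compact case. Proposition 3 then supplies the bases $e$ and $e'$, and (7) gives convergence as before.
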